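\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cconv}{cconv}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\ \ }

\begin{document}

\title{Counting integer cells fiber by fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short direct proof of Vershynin's theorem on integer cells
  in the coordinate projections of a convex set. It is a single induction
  on the dimension, based on the fact that the length of an interval
  exceeds the number of integer cells in it by at most two.
  The proof also finds the best constant: if $K \subset \R^n$ is convex
  and $\vol(\frac13 K) \ge 1$, then some coordinate projection of $K$
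  contains at least $\vol(\frac13 K)$ integer cells.
  The original theorem has $\frac16$ in place of $\frac13$.
\end{abstract}

\maketitle

\section{Introduction}

By Minkowski's theorem, large volume forces an origin-symmetric convex set
to contain nonzero points of $\Z^n$. No assumption on the volume can force
it to contain a whole cell of $\Z^n$, since the set may be thin in some
direction. Vershynin \cite[Theorem 1.1]{V} discovered that cells do appear,
and in the expected number, once one is allowed to discard some of the
coordinates. He proved the following statement with the constant $\frac16$
instead of $\frac13$.

\begin{theorem}\label{main}
  Suppose that $K \subset \R^n$ is convex and $\vol(\frac13 K) \ge 1$.
  Then, for some nonempty $I \subset [n]$, the projection $P_I K$
  contains at least $\vol(\frac13 K)$ integer cells.
\end{theorem}

\noindent (Here $[n] = \{1,\ldots,n\}$, and $P_I$ is the orthogonal
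projection onto $\R^I$. The {\em integer cells} of $\R^I$ are the cubes
$a + [0,1]^I$ with $a \in \Z^I$.)

\medskip
Since $\vol(\frac13 K) \ge \vol(\frac16 K)$, Theorem \ref{main} contains
the original result. The purpose of this note is to prove it using nothing
but Fubini's theorem.

\topic{Combinatorics: the route through $\Z^n$.}
The proof in \cite{V}, which builds on the work of Mendelson and Vershynin
\cite{MV} and of Rudelson and Vershynin \cite{RV}, begins with a discrete
problem. The Sauer--Shelah lemma \cite{VC71, Sa, Sh}, in the form due to
Pajor \cite{Pa}, is extended there from $\{0,1\}^n$ to $\Z^n$. This rests on
a superadditivity lemma for the number of cells in the coordinate convex
hulls of the projections. The extension is applied to the lattice points of
a random translate of $K$, the translation is removed by doubling $K$, and
finally the best projection is selected. Applications to coordinate sections
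of convex bodies are also given in \cite{V}.

\topic{Convex geometry: a direct inequality.}
We shall not discretize $K$. Write $|K|$ for the volume of $K$, and
$N_I(K)$ for the number of integer cells contained in $P_I K$; either may
be infinite. We regard $\R^\emptyset = \R^0$ as a single point, which is a
cell and has volume one. Thus $N_\emptyset(K) = 1$, unless $K$ is empty,
in which case $N_\emptyset(K) = 0$.

\begin{theorem}\label{weighted}
  Every convex set $K \subset \R^n$ satisfies
  \begin{equation}\label{weighted eq}
    |K| \le \sum_{I \subset [n]} 2^{\,n - \#I} \, N_I(K).
  \end{equation}
\end{theorem}

For $n=1$ this says that the cells inside an interval cover all of it except
for two end pieces, of total length at most $2$. The inequality passes from
one dimension to the next with no loss, and its weights add up to $3^n$.
This is the whole proof, and it is written out in Section~\ref{s:proof}.
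Section~\ref{s:cconv}, which is not needed for Theorem~\ref{main}, shows that
the same argument gives the versions for non-convex and discrete sets
found in \cite{V}.

\topic{Remarks. 1.}
The pattern of the induction is classical. A standard proof of the
Sauer--Shelah lemma replaces a subset of $\{0,1\}^n$ by two subsets of
$\{0,1\}^{n-1}$, its projection and the intersection of its two slices;
see also Haussler and Long \cite{HL} for larger alphabets.
Volume analogues go back to Vapnik and Chervonenkis \cite{VC81}, who bounded
the volume of a convex subset of a cube through a weak form of the
combinatorial dimension (see the account in \cite[\S 2]{RV}). As we recall
it, their argument is also an induction on the dimension that separates
short fibers from long ones. The idea of summing the cells over all
projections is from \cite{RV, V}. Our contribution is to weight this sum
so that the classical induction applies directly to the volume and to the
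cells of the fixed lattice.

{\bf 2.} Both theorems are sharp in every dimension; examples follow
the proof.

\section{From fibers to cells}\label{s:proof}

\begin{proof}[\bf Proof of Theorem \ref{weighted}]
We use induction on $n$. For $n=0$ the two sides of \eqref{weighted eq} are
equal. Let $n \ge 1$, write the points of $\R^n$ as
$(y,t) \in \R^{n-1} \times \R$, and put
$$
L = P_{[n-1]} K, \qquad
K_j = \big\{ y \in \R^{n-1} : \ (y,j) \in K, \ (y,j+1) \in K \big\}
\quad (j \in \Z).
$$
These sets are convex, and in particular Lebesgue measurable.

Fix $y \in L$. If $s \le t$ belong to the fiber $\{u : (y,u) \in K\}$,
then by convexity $y \in K_j$ whenever
$\lceil s \rceil \le j < \lfloor t \rfloor$, and there are at least $t-s-2$
such integers $j$. So the length of the fiber is at most
$2 + \#\{j : y \in K_j\}$. Integration over $y \in L$ gives
\begin{equation}\label{volumes}
  |K| \le 2|L| + \sum_{j \in \Z} |K_j|.
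\end{equation}

Now let $I \subset [n-1]$. We have $P_I L = P_I K$. Also,
$K_j \times [j,j+1] \subset K$ by convexity, so a cell $\CC$ in $P_I K_j$
produces the cell $\CC \times [j,j+1]$ in $P_{I \cup \{n\}} K$.
Different pairs $(\CC,j)$ produce different cells. Hence
\begin{equation}\label{cells}
  N_I(L) = N_I(K), \qquad
  \sum_{j \in \Z} N_I(K_j) \le N_{I \cup \{n\}}(K).
\end{equation}

Apply the induction hypothesis to $L$ and to each $K_j$ in \eqref{volumes},
and then use \eqref{cells}:
$$
|K| \le \sum_{I \subset [n-1]} 2^{\,n-1-\#I}
        \Big( 2 N_I(K) + N_{I \cup \{n\}}(K) \Big).
$$
This is \eqref{weighted eq}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $M = \max_{I \ne \emptyset} N_I(K)$. The weights in \eqref{weighted eq}
sum to $(2+1)^n$, and the empty set has weight $2^n$. Therefore
\begin{equation}\label{max}
  |K| \le 2^n + (3^n - 2^n) M.
\end{equation}
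As $|K| \ge 3^n$, this forces $M \ge 1$. The right side is then at most
$3^n M$, so $M \ge |\frac13 K|$.
\end{proof}

\topic{Remarks. 1.}
Theorem \ref{main} fails for every constant $c > \frac13$. Indeed, for
$0 < \e < 1$ each coordinate projection of $K = [\e, 3-\e]^n$ contains
exactly one integer cell, whereas $|cK| = (c(3-2\e))^n > 1$ when $\e$
is small.

{\bf 2.} Equality holds in \eqref{weighted eq} for every open box
$K = \prod_{i=1}^n (0,m_i)$ with integers $m_i \ge 2$. Here
$N_I(K) = \prod_{i \in I} (m_i-2)$, and the right side is the expansion of
$\prod_{i=1}^n (2 + (m_i-2))$.

\section{Sets that are not convex}\label{s:cconv}

For general sets, the results of \cite{V} count cells in the following
hull of a projection.

\begin{definition}
  Let $S \subset \R^I$. A point $x \in \R^I$ belongs to the
  {\em coordinate convex hull} $\cconv S$ if for each
  $\theta \in \{-1,1\}^I$ there is $z \in S$ with
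  $\theta(i) \big( z(i) - x(i) \big) \ge 0$ for all $i \in I$.
\end{definition}

Let $N_I^*(K)$ be the number of integer cells in $\cconv P_I K$.
Note that $N_\emptyset^*(K) = N_\emptyset(K)$, and that $N_I^*(K)$ is
nondecreasing in $K$.

\begin{theorem}\label{general}
  {\rm (i)} If $K \subset \R^n$ is Lebesgue measurable, then
  $$
  |K| \le \sum_{I \subset [n]} 2^{\,n-\#I} \, N_I^*(K).
  $$

  {\rm (ii) (Vershynin \cite[Theorem 2.4]{V})}
  If $K \subset \Z^n$, then
  $$
  \# K \le \sum_{I \subset [n]} N_I^*(K).
  $$
\end{theorem}

Part (i) strengthens \cite[Corollary 2.8]{V}, where $|\frac12 K|$ is bounded
by $\sum_I N_I^*(K)$. It also gives \eqref{max} with
$M = \max_{I \ne \emptyset} N_I^*(K)$. In particular
$M \ge |\frac14 K| - 2^{-n}$, which is \cite[Theorem 2.10]{V}, and
Theorem~\ref{main} holds for measurable $K$ with $\cconv P_I K$ in place
of $P_I K$.

\begin{proof}[\bf Proof]
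By monotonicity we may assume that $K$ is finite in (ii) and, using the
inner regularity of Lebesgue measure, that $K$ is compact in (i).
We repeat the induction of Section~\ref{s:proof}, with the same $L$ and with
$$
K_j = P_{[n-1]} \big( K \cap \{x(n) \le j\} \big) \, \cap \,
      P_{[n-1]} \big( K \cap \{x(n) \ge j+1\} \big).
$$
The sets $L$ and $K_j$ are compact in (i), and are finite subsets of
$\Z^{n-1}$ in (ii).

Let $s$ and $t$ be the least and the greatest points of the fiber over
$y \in L$. Then $y \in K_j$ exactly when
$\lceil s \rceil \le j < \lfloor t \rfloor$. In (i) the fiber has measure
at most $t-s$, so \eqref{volumes} follows as before. In (ii) the fiber has at
most $1 + (t-s)$ points, and $y \in K_j$ for exactly $t-s$ values of $j$.
So \eqref{volumes} is replaced by
$$
\# K \le \# L + \sum_{j \in \Z} \# K_j.
$$

It remains to check \eqref{cells} for $N^*$. The equality is again clear,
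and the inequality follows from the inclusion
$$
(\cconv P_I K_j) \times [j,j+1] \subset \cconv P_{I \cup \{n\}} K.
$$
To prove this inclusion, take a point $(x,u)$ of the left side and signs
$\theta \in \{-1,1\}^{I \cup \{n\}}$. Choose $y \in K_j$ with
$\theta(i)(y(i) - x(i)) \ge 0$ for all $i \in I$. By the definition of $K_j$,
the set $K$ contains points $(y,s)$ and $(y,t)$ with
$s \le j \le u \le j+1 \le t$. If $\theta(n) = -1$, the projection of the
first point onto $\R^{I \cup \{n\}}$ is the required point $z$; if
$\theta(n) = 1$, the projection of the second one is.
The induction now closes as in Section~\ref{s:proof}, with the factor $2$
replaced by $1$ in (ii).
\end{proof}

\end{document}
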